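\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pk}{\mathbb{P}^k}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the two characterizations\\
of the equilibrium measure on $\Pk(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof that the equilibrium measure of an endomorphism of
$\Pk(\CC)$ is its only measure of maximal entropy, and is the limit
distribution of the preimages of every non-exceptional point. The main step
is to put a weight in Gromov's volume estimate and to differentiate with
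respect to the weight.
\end{abstract}

\section*{Introduction}

The equilibrium measure of a holomorphic endomorphism of $\Pk=\Pk(\CC)$ was
introduced through pluripotential theory by John Hubbard and Peter Papadopol
\cite{HP} and by John Erik Forn{\ae}ss and Nessim Sibony \cite{FS}. In one
variable, Mikhail Lyubich \cite{Ly} and Alexandre Freire, Artur Lopes and
Ricardo Ma\~n\'e \cite{FLM,Ma} had characterized it both by the preimages of
points and by entropy. Jean-Yves Briend and Julien Duval \cite{BD} extended
the two characterizations to all dimensions. Their treatment of the
exceptional set had a gap. The first complete treatment is due to Tien-Cuong
Dinh and Sibony \cite{DS1}, and a short one appeared in the erratum
\cite{BD2} (see \cite{DS3} for this history). We give here a simpler proof
of both results.

Let $f:\Pk\to\Pk$ be holomorphic of algebraic degree $d\geq2$, with
$k\geq 1$, and let $\omega$ be the Fubini--Study form, normalized so that
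lines have area $1$. Counting preimages with multiplicity, put
\[
\Lambda\varphi(x)=d^{-k}\sum_{f(y)=x}\varphi(y).
\]
This operator preserves continuity and satisfies
$\Lambda(\varphi\cdot\psi\circ f)=\psi\,\Lambda\varphi$. Its dual on
measures is $d^{-k}f^*$; the fixed points of the dual are therefore
$f$-invariant. We write $\mu_{n,x}=d^{-kn}f^{n*}\delta_x$, so that
$\int\varphi\de\mu_{n,x}=\Lambda^n\varphi(x)$. The \emph{equilibrium measure}
$\mu$ is the weak limit of $d^{-kn}f^{n*}\omega^k$, or equivalently the
Monge--Amp\`ere measure of the Green function. The \emph{exceptional set}
$E$ is the largest proper algebraic set with $f^{-1}(E)=E$. The existence of
$\mu$ and of $E$ will be part of what we prove.

\begin{thmone}
The measure $\mu$ is the only probability measure with $d^{-k}f^*\mu=\mu$
and $\mu(E)=0$. For every probability measure $\nu$ with $\nu(E)=0$, one has
$d^{-kn}f^{n*}\nu\to\mu$. Moreover $\mu_{n,x}\to\mu$ if and only if
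$x\notin E$.
\end{thmone}

\begin{thmtwo}
One has $h_\mu(f)=k\log d$, and $h_\nu(f)<k\log d$ for every other invariant
probability measure $\nu$.
\end{thmtwo}

The main simplification concerns Theorem 2. The proof in \cite{BD} takes an
ergodic competitor and builds a system of inverse branches adapted to it. It
then combines Birkhoff's theorem, a relative variational principle deduced
from the Brin--Katok theorem, and a count of symbolic words. We replace all
of this by the inequality
\[
h_\nu(f)+\int\log w\de\nu\leq k\log d
\qquad(w\text{ continuous},\quad 0<w\leq d,\quad \Lambda w=1),
\]
which comes from a one-step recursion for the weighted volume of the iterated
graph. If $\nu$ has maximal entropy, differentiation at $w=1$ gives
$d^{-k}f^*\nu=\nu$. The volume method is Mikhael Gromov's \cite{Gr}, and the
recursion descends from the splitting of the volume in \cite{BD}. Weights
with $\Lambda w=1$ are, up to a constant factor, the $g$-functions of
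Fran\c{c}ois Ledrappier's variational principle for shifts \cite{Le}. On
$\Pk$, the pressure of regular weights of oscillation less than $\log d$ is
studied in \cite{UZ,BiD}, under additional hypotheses on $f$.

For Theorem 1 we keep the known plan and shorten its analytic steps. The
count of inverse branches is that of \cite{Ly,BD}. The area--diameter lemma,
proved in \cite{BD} by extremal length and Lelong's theorem, is replaced by
the mean value inequality, applied to the bounded lifts of Tetsuo Ueda
\cite{Ue}. The measure is constructed as in \cite{BD,DS1}, but the Jacobian
bound of \cite{DS1} is obtained in one line from $s\log s\geq s-1$. The
passage to all non-exceptional points is a Noetherian argument in the manner
of \cite{DS1,DS2,DS3,BD2}, and we claim no novelty for it. Besides basic
algebraic geometry, we quote only Lelong's volume inequality and textbook
facts on entropy, stated in \S4.

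Sections 1 to 3 prove Theorem 1: they treat in turn the inverse branches, the
set $E$ and the measure $\mu$. Section 4 relates entropy to weighted volumes,
and Section 5 proves Theorem 2. The appendix contains the length estimate
used in Section 1.

\section{Pairing the preimages of two points}

Let $C$ be the critical hypersurface of $f$, and let $\tau$ be the degree of
$V=f(C)$. Above $\Pk\setminus V$, the map $f$ is a covering with $d^k$
sheets. For $l\geq1$, put
\[
V_l=V\cup f(V)\cup\dots\cup f^{l-1}(V),\qquad
V_\infty=\bigcup_l V_l,\qquad \eps_l=2\tau d^{-l}.
\]
Since $f$ is finite, each $V_l$ is a hypersurface.

If $L$ is a line, the curve $f^{-n}(L)$ is cut out by $k-1$ equations of
degree $d^n$. Its degree, which equals its area, is thus at most
$d^{(k-1)n}$. If $H$ is a hypersurface with $L\not\subset f^n(H)$, then
$f^{-n}(L)\cap H$ lies in the finite set $f^{-n}(L\cap f^n(H))$, and
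B\'ezout's theorem gives
\begin{equation}\label{bezout}
\#\big(f^{-n}(L)\cap H\big)\leq \deg(H)\,d^{(k-1)n}.
\end{equation}

\begin{lemma}
Let $x\notin V_l$ and $y\notin V_\infty$ be distinct. For every $n$ there are
$N_n\geq(1-\eps_l)d^{kn}$ distinct points $x_i\in f^{-n}(x)$, and as many
distinct points $y_i\in f^{-n}(y)$, such that
\[
\sum_i\dist(x_i,y_i)^2\leq c\,d^{(k-1)n},
\]
with $c$ independent of $n$.
\end{lemma}

\begin{proof}
The line $L$ through $x$ and $y$ is contained in no $f^n(V)$, so $L\cap V_l$
is finite. Take lifts $a,b\in\CC^{k+1}$ of $x,y$, and put
$\gamma(t)=[(1-t)a+tb]$ for $t\in\CC$. Multiplying $b$ by the various
$e^{i\theta}$ gives arcs $\gamma([0,1])$ that meet only at their ends. We may
therefore assume that $\gamma$ avoids $V_l$ on $[0,1]$, and hence on the
$r$-neighbourhood $\Delta\subset\CC$ of $[0,1]$ for some $r>0$.

We define families $\mathcal G_n$ of holomorphic maps $g:\Delta\to\Pk$ with
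$f^n\circ g=\gamma$. Start with $\mathcal G_0=\{\gamma\}$. As $\Delta$ is
simply connected, each $g\in\mathcal G_n$ that avoids $V$ has $d^k$ lifts
through $f$, and these lifts form $\mathcal G_{n+1}$. Since $\gamma$ is
injective, so are all these maps. By induction and uniqueness of lifts, the
members of $\mathcal G_n$ have pairwise disjoint images, contained in
$f^{-n}(L)$.

Let $N_n=\#\mathcal G_n$. For $n<l$ no member of $\mathcal G_n$ meets $V$,
because $\gamma(\Delta)$ avoids $f^n(V)$. For $n\geq l$ at most
$\tau d^{(k-1)n}$ members do, by \eqref{bezout}. Hence
\[
d^{-kn}N_n\geq1-\tau\sum_{m\geq l}d^{-m}\geq1-\eps_l .
\]
Take for $(x_i,y_i)$ the pairs $(g(0),g(1))$, $g\in\mathcal G_n$. The
appendix shows that $\dist(g(0),g(1))^2\leq c\int_\Delta g^*\omega$, with $c$
independent of $g$ and $n$. These areas add up to at most the area of
$f^{-n}(L)$.
\end{proof}

\begin{corollary}
If $\varphi$ is Lipschitz and $|\varphi|\leq1$, then for $x\notin V_l$ and
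$y\notin V_\infty$,
\begin{equation}\label{pair}
\limsup_n|\Lambda^n\varphi(x)-\Lambda^n\varphi(y)|\leq2\eps_l .
\end{equation}
\end{corollary}

\begin{proof}
We may assume $x\neq y$. The unpaired preimages contribute at most $2\eps_l$.
By the Cauchy--Schwarz inequality, the pairs contribute at most
$\operatorname{Lip}(\varphi)\,d^{-kn}(N_n\,c\,d^{(k-1)n})^{1/2}=O(d^{-n/2})$.
\end{proof}

\section{Completely invariant algebraic sets}

The next lemma constructs $E$, and shows that the other points leave $V_l$
in bounded backward time.

\begin{lemma}
There is a largest proper algebraic set $E$ with $f^{-1}(E)=E$. If
$\eps_l<1$, then $E\subset V_l$, and there is an integer $m$ such that every
$x\notin E$ satisfies $f^{-n}(x)\not\subset V_l$ for some $0\leq n\leq m$.
\end{lemma}

\begin{proof}
Fix $l$ with $\eps_l<1$, and put
\[
E_m=\{x:\ f^{-n}(x)\subset V_l\ \text{ for } 0\leq n\leq m\}
=\Pk\setminus\bigcup_{0\leq n\leq m}f^n(\Pk\setminus V_l).
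\]
A finite surjective morphism between smooth varieties is flat, hence open in
the Zariski topology. So the $E_m$ form a decreasing sequence of algebraic
subsets of $V_l$. Choose $m$ with $E_{m+1}=E_m$ and call this set $E$. Then
$f^{-1}(E)=f^{-1}(E_{m+1})\subset E_m=E$. The decreasing sequence $f^{-n}(E)$
is also stationary, and since $f$ is onto, this forces $f^{-1}(E)=E$.

Now let $Z$ be any proper algebraic set with $f^{-1}(Z)=Z$, and let $H$ be a
hypersurface containing it. Suppose that $x\in Z\setminus V_l$. By the lemma
of \S1, $f^{-n}(x)$ has at least $(1-\eps_l)d^{kn}$ distinct points, and they
all lie in $H$. For large $n$ this contradicts \eqref{bezout}, applied to a
line through $x$ not contained in $f^n(H)$. Thus $Z\subset V_l$, and so
$Z\subset E_m=E$ by invariance. In particular $E$ does not depend on $l$.
\end{proof}

\section{Equidistribution of preimages}

We first need a fixed point of $d^{-k}f^*$ to which \eqref{pair} applies
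almost everywhere.

\begin{lemma}
There is a probability measure $\mu$ with $d^{-k}f^*\mu=\mu$ and
$\mu(V_\infty)=0$.
\end{lemma}

\begin{proof}
Write $\mu_n=d^{-kn}f^{n*}\omega^k=\rho_n\,\omega^k$. The function
$\rho=\rho_1$ is continuous and vanishes on $C$. We have
$\rho_n=\prod_{i=0}^{n-1}\rho\circ f^i$ and $f_*\mu_n=\mu_{n-1}$. Since
$s\log s\geq s-1$,
\[
\sum_{j=1}^n\int\log\rho\de\mu_j=\int\rho_n\log\rho_n\;\omega^k
\geq\int(\rho_n-1)\,\omega^k=0 .
\]
Let $\mu$ be a limit point of $\frac1n\sum_{j=1}^n\mu_j$. It is fixed by the
weakly continuous operator $d^{-k}f^*$. As $\log\rho$ is upper semicontinuous
and bounded above, $\int\log\rho\de\mu\geq0$, and so $\mu(C)=0$. Finally
$\one_{f^q(C)}\leq d^{kq}\Lambda^q\one_C$ gives $\mu(f^q(C))=0$ for all
$q\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\mu$ be given by the lemma; then $\mu(E)=0$ by \S2. Fix a Lipschitz
function $\varphi$ with $|\varphi|\leq1$, and set
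\[
\beta(x)=\limsup_n\Big|\Lambda^n\varphi(x)-\int\varphi\de\mu\Big|,
\qquad M=\sup_{x\notin E}\beta(x).
\]
Since $\int\varphi\de\mu=\int\Lambda^n\varphi(y)\de\mu(y)$, estimate
\eqref{pair} and Fatou's lemma give $\beta\leq2\eps_l$ outside $V_l$. Also
$\beta\leq\Lambda^n\beta$ for every $n$, because $\Lambda^n$ is a finite
average.

Take $l$ with $\eps_l<1$, and $m$ as in \S2. For $x\notin E$, choose
$n\leq m$ and $z\in f^{-n}(x)\setminus V_l$. The fibre $f^{-n}(x)$ avoids
$E$, so $M-\beta\geq0$ on it. Therefore
\[
M-\beta(x)\geq\Lambda^n(M-\beta)(x)\geq d^{-km}\big(M-\beta(z)\big)
\geq d^{-km}(M-2\eps_l).
\]
The infimum of the left side over $x\notin E$ is $0$. Hence $M\leq2\eps_l$
for all large $l$, that is, $M=0$. Lipschitz functions being dense,
$\mu_{n,x}\to\mu$ for every $x\notin E$.

If $\nu(E)=0$, dominated convergence gives
$d^{-kn}f^{n*}\nu=\int\mu_{n,x}\de\nu(x)\to\mu$. This proves the uniqueness
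assertion, and the case $\nu=\omega^k$ shows that $\mu$ is the equilibrium
measure. If $x\in E$, the measures $\mu_{n,x}$ are carried by the closed
$\mu$-null set $E$, so they do not converge to $\mu$.
\end{proof}

\begin{remark}
The other description of $E$ in \cite{BD} follows: $\mu_{n,x}(C)\to0$ if and
only if $x\notin E$. For $x\notin E$, use that $C$ is closed and $\mu$-null.
For $x\in E\subset V_l$, use
$1=\mu_{n,x}(V_l)\leq\sum_{q=1}^ld^{kq}\mu_{n+q,x}(C)$.
\end{remark}

\section{Entropy and weighted volumes}

A \emph{weight} is a continuous function $w>0$ on $\Pk$. We put
\[
w_n=\prod_{i=0}^{n-1}w\circ f^i,\qquad
\omega_n=\sum_{i=0}^{n-1}f^{i*}\omega,\qquad
a_n=\sum_{i=0}^{n-1}d^i<d^n ,
\]
so that $\omega_n$ is cohomologous to $a_n\omega$. Let $B_n(x,\eps)$ denote
the open balls of the distance $\max_{0\leq i<n}\dist(f^i(x),f^i(y))$. A set
is $(n,\eps)$-separated if its points are more than $\eps$ apart for this
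distance. We use three classical facts.

\begin{itemize}
\item \emph{The variational inequality} \cite[Theorem 9.10]{Wa}. If $\nu$ is
an invariant probability measure, then
\[
h_\nu(f)+\int\log w\de\nu\leq\lim_{\eps\to0}\limsup_n\frac1n
\log\sup_A\sum_{x\in A}w_n(x),
\]
where $A$ runs over the $(n,\eps)$-separated subsets of the support of $\nu$.
\item \emph{Affinity} \cite[Theorem 8.1]{Wa}. The map $\nu\mapsto h_\nu(f)$
is affine.
\item \emph{Lelong's inequality} \cite[\S15]{Ch}. Let
$\kappa=\frac i2\sum \mathrm dz_j\wedge \mathrm d\bar z_j$. If $Y$ is an
analytic subset of pure dimension $p$ of the ball $B(0,r)\subset\CC^N$ and
$0\in Y$, then $\int_Y\kappa^p\geq(\pi r^2)^p$, whatever $N$ is.
\end{itemize}

\subsection{Gromov's inequality with a weight}

\begin{lemma}
Let $X\subset\Pk$ be algebraic of pure dimension $p$, and let $\nu$ be an
invariant probability measure carried by $X$. For every weight $w$,
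\begin{equation}\label{gromov}
h_\nu(f)+\int\log w\de\nu\leq\limsup_n\frac1n\log\int_Xw_n\,\omega_n^p .
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto(x,f(x),\dots,f^{n-1}(x))$ embeds $X$ in $(\Pk)^n$, and
$\omega_n$ is the pull-back of the product K\"ahler form. Given $x\in X$, use
on the $i$-th factor the standard affine chart, moved by a unitary map so as
to be centred at $f^i(x)$. Given $\eps>0$, there are $r,c>0$, depending only
on $\eps$, with the following property. In each of these charts the Euclidean
ball of radius $r$ lies in the Fubini--Study ball of radius $\eps/2$, and
$\omega\geq c\kappa$ on it. The ball $B(0,r)\subset\CC^{kn}$ lies in the
product of these Euclidean balls, so Lelong's inequality gives
\[
\int_{X\cap B_n(x,\eps/2)}\omega_n^p\geq(c\pi r^2)^p .
\]
On $B_n(x,\eps/2)$ we have $w_n\geq e^{-n\eta(\eps)}w_n(x)$, where $\eta$ is
the modulus of continuity of $\log w$. If $A\subset X$ is
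$(n,\eps)$-separated, the balls $B_n(x,\eps/2)$, $x\in A$, are disjoint.
Hence
\[
\sum_{x\in A}w_n(x)\leq(c\pi r^2)^{-p}e^{n\eta(\eps)}\int_Xw_n\,\omega_n^p ,
\]
and the variational inequality concludes the proof.
\end{proof}

Since $\int_X\omega_n^p=a_n^p\deg X$, the case $w=1$ is Gromov's bound
\begin{equation}\label{dim}
h_\nu(f)\leq p\log d .
\end{equation}

\subsection{The entropy of the equilibrium measure}

Cut $\Pk\setminus V$ into countably many Borel sets, each inside an open set
evenly covered by $f$, and number the sheets above each of them. This gives
disjoint Borel sets $P_1,\dots,P_{d^k}$, each mapped bijectively onto
$\Pk\setminus V$. Outside the $\mu$-null set $V$ we have
$\Lambda\one_{P_j}=d^{-k}$. So for every Borel set $B$,
\[
\mu\big(P_j\cap f^{-1}(B)\big)=\int_B\Lambda\one_{P_j}\de\mu=d^{-k}\mu(B).
\]
Thus the $P_j$ form a partition modulo $\mu$, all of whose cylinders of
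length $n$ have mass $d^{-kn}$. It follows that $h_\mu(f)\geq k\log d$. By
\eqref{dim} with $X=\Pk$, equality holds and $\mu$ has maximal entropy.

\section{Measures of maximal entropy}

For weights with $\Lambda w=1$, the right side of \eqref{gromov} is no larger
than it is for $w=1$.

\begin{lemma}
Let $w$ be a weight with $w\leq d$ and $\Lambda w=1$. Every invariant
probability measure $\nu$ satisfies
\begin{equation}\label{key}
h_\nu(f)+\int\log w\de\nu\leq k\log d .
\end{equation}
\end{lemma}

\begin{proof}
Put $I_n=\int_{\Pk}w_n\,\omega_n^k$, with $I_0=0$. Since
$\omega_{n+1}=\omega+f^*\omega_n$, we can write
$\omega_{n+1}^k=f^*(\omega_n^k)+R_n$, where $R_n$ is a positive measure of
mass
\[
a_{n+1}^k-(a_{n+1}-1)^k\leq k\,d^{(k-1)(n+1)} .
\]
We have $\Lambda w_{n+1}=\Lambda(w\cdot w_n\circ f)=w_n$ and
$w_{n+1}\leq d^{n+1}$. Therefore
\[
I_{n+1}=d^k\int\Lambda w_{n+1}\;\omega_n^k+\int w_{n+1}\de R_n
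\leq d^kI_n+k\,d^{k(n+1)} .
\]
By induction $I_n\leq kn\,d^{kn}$, and \eqref{gromov} applies with $X=\Pk$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
In view of \S4, it remains to show that an invariant probability measure
$\nu$ with $h_\nu(f)=k\log d$ equals $\mu$.

Let $\varphi$ be a real continuous function and put
$u=\varphi-(\Lambda\varphi)\circ f$, so that $\Lambda u=0$. For all small
real $t$, the weight $w=1+tu$ satisfies the hypotheses of the lemma. By
\eqref{key}, the function $t\mapsto\int\log(1+tu)\de\nu$ has a local maximum
at $t=0$. Its derivative there vanishes, and since $\nu$ is invariant,
\[
0=\int u\de\nu=\int\varphi\de\nu-\int\Lambda\varphi\de\nu .
\]
Thus $d^{-k}f^*\nu=\nu$.

As $f^{-1}(E)=E$, the restrictions of $\nu$ to $E$ and to its complement are
invariant, and $E$ lies in a hypersurface. Affinity and \eqref{dim} give
\[
k\log d=h_\nu(f)\leq\nu(E)\,(k-1)\log d+\big(1-\nu(E)\big)\,k\log d .
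\]
Hence $\nu(E)=0$, and $\nu=\mu$ by Theorem 1.
\end{proof}

\begin{remark}
The argument also gives an inequality of Pinsker type. Let $\nu$ be any
invariant probability measure. Take $|\varphi|\leq1$ and
$t=\frac18\int u\de\nu$, so that $|tu|\leq\frac12$. Since
$\log(1+s)\geq s-s^2$ for $|s|\leq\frac12$, inequality \eqref{key} yields
\[
k\log d-h_\nu(f)\geq\tfrac1{16}\,\|\nu-d^{-k}f^*\nu\|^2 ,
\]
where the norm is dual to the uniform norm.
\end{remark}

\section*{Appendix: a length--area inequality for inverse branches}

As in \S1, let $a,b\in\CC^{k+1}$ be linearly independent, let
$\sigma(t)=(1-t)a+tb$ and $\gamma=[\sigma]$, and let $\Delta$ be the
$r$-neighbourhood of $[0,1]$ in $\CC$.

\begin{lemma}
There is $c>0$ such that, for every $n\geq0$ and every holomorphic map
$g:\Delta\to\Pk$ with $f^n\circ g=\gamma$,
\[
\dist(g(0),g(1))^2\leq c\int_\Delta g^*\omega .
\]
\end{lemma}

\begin{proof}
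Let $F:\CC^{k+1}\to\CC^{k+1}$ be a homogeneous lift of $f$. Locally on
$\Delta$, the map $g$ has exactly $d^n$ holomorphic lifts $G$ to
$\CC^{k+1}\setminus\{0\}$ with $F^n\circ G=\sigma$, and they differ by roots
of unity. As $\Delta$ is simply connected, there is a global one.

By homogeneity, $\big|\log\|F(z)\|-d\log\|z\|\big|\leq A$ for some constant
$A$ and all $z\neq0$. Summing a geometric series gives
$\big|d^{-n}\log\|F^n(z)\|-\log\|z\|\big|\leq A$ for all $n$. Since
$\log\|\sigma\|$ is bounded on $\Delta$, so is $\log\|G\|$, uniformly in $g$
and $n$. The Fubini--Study speed
\[
|g'|=\frac{\|G\wedge G'\|}{\sqrt\pi\,\|G\|^2}
\]
is therefore uniformly comparable to the norm of the holomorphic map
$G\wedge G'$. Apply the mean value inequality to the subharmonic function
$\|G\wedge G'\|^2$ on the disc of radius $r$ centred at $t\in[0,1]$. With
respect to Lebesgue measure on $\Delta$, we get
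\[
|g'(t)|^2\leq c\int_\Delta|g'|^2=c\int_\Delta g^*\omega .
\]
Integrating $|g'|$ along $[0,1]$ proves the lemma.
\end{proof}

\end{document}
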